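\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title[Intervals near $3$ without exceptional points]{Intervals near $3$ where the Lagrange spectrum has no exceptional accumulation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ and $\cM$ be the Lagrange and Markov spectra, and let $d(t)$ be the Hausdorff dimension of $\cL\cap(-\infty,t)$. We construct a union $\cG$ of open intervals which carries a proportion $1-o(1)$ of the growth of $d$ near $3$, and on which two theorems of Moreira and Villamil hold in exact form. At every accumulation point $t\in\cG$ of $\cL$, the local dimension of $\cL$ is $d(t)$ and the numbers with Lagrange value exactly $t$ form a set of dimension $d(t)/2$. Moreover, the part of $\cM\setminus\cL$ in $\cG\cap(3,t)$ has dimension at most $d(t)/2$, with no error term.
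\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Lagrange spectrum}
The \emph{Lagrange value} of an irrational number $x$ is
$$\ell(x)=\limsup_{p,q\to\infty}|q(qx-p)|^{-1},$$
and its finite values form the \emph{Lagrange spectrum} $\cL$. For a sequence $\omega\in(\mathbb N^*)^{\mathbb Z}$ put $\lambda(\omega)=[\omega_0;\omega_1,\dots]+[0;\omega_{-1},\dots]$, and let $\sigma$ be the shift. Then $\ell([\omega_0;\omega_1,\dots])=\limsup_{i\to\infty}\lambda(\sigma^i\omega)$.

\subsection{The Markov spectrum}
The finite values of $m(\omega)=\sup_i\lambda(\sigma^i\omega)$ form the \emph{Markov spectrum} $\cM$. Both spectra are closed, $\cL\subset\cM$, and below $3$ they consist of the same discrete sequence \cite{CF}. We write $\Sigma(t)=\{\omega:m(\omega)\le t\}$, and $\cL'$ for the set of accumulation points of $\cL$.

\subsection{Structure of the spectra near $3$}
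Let $HD$ denote Hausdorff dimension. Moreira \cite{M1} proved that
$$d(t)=HD(\cL\cap(-\infty,t))=HD(\cM\cap(-\infty,t))$$
is continuous, is positive for $t>3$, and equals $\min\{1,2D(t)\}$, where $D(t)=HD(\ell^{-1}(-\infty,t])$. It reaches $1$ at $t_1=3.334384\ldots$ \cite{MMPV}. Put $\varphi=(1+\sqrt5)/2$ and $\gamma=2\log\varphi$. By \cite{EGMR},
\begin{equation}\label{egmr}
D(3+\eps)=\frac{W(R/\gamma)}{R}+O\Big(\frac{\log R}{R^2}\Big),\qquad R=|\log\eps|,
\end{equation}
where $W$ is Lambert's function.

Moreira asked whether the local dimension
$$d_{loc}(t)=\lim_{\eta\to0}HD(\cL\cap(t-\eta,t+\eta))$$
is non-decreasing on $\cL'$, which amounts to $d_{loc}=d$ there. Erazo, Jeffreys and Moreira \cite{EJM} proved this, together with $HD(\ell^{-1}(t))=D(t)$, on thirteen ``good intervals'', all to the right of $3.05$. See \cite{MV1,V} for related results. Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV} showed that $HD((\cM\setminus\cL)\cap(3,3+\rho))\ge(\frac12-o(1))\,d(3+\rho)$, and asked whether the ratio is exactly $\frac12$.

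The closest work to ours is that of Moreira and Villamil \cite{MV2}. They prove that $HD(\ell^{-1}(t))=D(t)$ for the points of $\cL$ near $3+\rho$ outside an exceptional set of dimension $O(1/|\log\rho|)$. They also prove that
$$HD((\cM\setminus\cL)\cap(3,3+\rho))\le\tfrac12d(3+\rho)+O(1/|\log\rho|).$$
Both losses come from subhorseshoes that might fail to connect with the fixed point $\overline1$, and whose dimension is bounded in \cite{MV2}.

\subsection{Main results}
We show that, for most values of the dimension, no such subhorseshoe exists apart from periodic orbits. This removes both losses.

\begin{theorem}\label{teo1}
There are disjoint open intervals $I_r\subset(3,t_1)$, accumulating only at $3$, whose union $\cG$ has the following properties.
\begin{itemize}
\item[(a)] As $\rho\to0$,
$$\sum_{I_r\subset(3,3+\rho)}\big(d(\sup I_r)-d(\inf I_r)\big)=(1-o(1))\,d(3+\rho).$$
\item[(b)] Every $s\in\cL'\cap\cG$ satisfies $HD(\ell^{-1}(s))=D(s)$ and $d_{loc}(s)=d(s)$.
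\item[(c)] If $s\in\cL'\cap\cG$ and $s_1<s<s_2$, then $D(s_1)<D(s_2)$.
\end{itemize}
\end{theorem}

Thus the exceptional set inside $\cG$ contains only isolated points of $\cL$. These must be excluded, since $d_{loc}$ vanishes at them.

\begin{theorem}\label{teo2}
For every $t\in(3,t_1)$,
$$HD\big((\cM\setminus\cL)\cap\cG\cap(3,t)\big)\le\tfrac12d(t).$$
\end{theorem}

One would like to take for $\cG$ a whole interval $(3,3+\rho)$. We do not prove this, and we do not improve the estimates of \cite{MV2} outside $\cG$. In particular, the two questions above remain open as stated.

Section \ref{s3} describes sequences of small Markov value as polygonal lines. Section \ref{s4} uses this to show that most intervals of an explicit family are reached by just one finite word. Section \ref{s5} proves that in such an interval every infinite transitive component contains $\overline1$. Section \ref{s6} shows that these intervals carry almost all the growth of $d$, and finishes the proofs.

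Several ideas come from earlier work. Connection of subhorseshoes, and its use for level sets, is from \cite{MV1,MV2}. Inserting a continuation between two given ones is from \cite{MM,MMPV,EJM}. The dominance of long blocks of ones was found in \cite{EGMR}. A selection of typical words by counting and Diophantine estimates appears in \cite{ELMMV}.

\section{Preliminaries}

\subsection{Sets of finite type}
All sequences below have letters in $\{1,2\}$. We call $\lambda(\sigma^i\omega)$ the \emph{height} at position $i$. Recall from \cite{CF} that $\cL$ is the closure of the set of Markov values of periodic sequences, and that every point of $\cM$ equals $\lambda(\omega)=m(\omega)$ for some $\omega$. The set $K_t=\{[0;\omega_1,\omega_2,\dots]:\omega\in\Sigma(t)\}$ has dimension $D(t)$ \cite{M1}. The set $\cM\cap(3,t_1)$ has empty interior.

If $t\notin\cM$, then $\Sigma(t)=\Sigma(t+\eta)$ for small $\eta>0$, so $\Sigma(t)$ is a subshift of finite type. It has finitely many transitive components. Each half of a sequence ends in one of them, and if both halves end in the same component then the sequence belongs to it. By Bowen's formula,
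$$D(t)=\max_\nu\frac{h(\nu)}{\chi(\nu)},\qquad\chi(\nu)=2\int\log[\omega_0;\omega_1,\dots]\,d\nu,$$
where $\nu$ runs over the invariant probabilities on $\Sigma(t)$. The maximum is attained at an ergodic $\nu$.

We also use Liouville's inequality: if $\xi\ne1$ is algebraic of bounded degree and logarithmic Weil height $O(T)$, $T\ge1$, then $|\xi-1|\ge e^{-O(T)}$.

\subsection{Runs of ones}
A \emph{run} is a maximal block of ones, and we denote it by its length. Put $u_\infty=0$ and
$$u_j=[0;1^j,2,2,\overline1]-\varphi^{-1}=-c_*(-\varphi^{-2})^j\big(1+O(\varphi^{-2j})\big),\qquad c_*=\frac{2\sqrt5}{3\varphi^4}.$$
From now on $n$ is large, $\eps=(1+o(1))|u_n|$, and $R=|\log\eps|=\gamma n+O(1)$. All sequences lie in $\Sigma(3+2\eps)$, so they do not contain $121$.

Since $[0;2,Z]+[0;1,1,Z]=1$, the second letter of a block $22$ has height $3+[0;Z']-[0;1,1,Z]$. Here $Z'$ is the word after the block and $Z$ is the word before it, read backwards. The first letter is symmetric. Hence, on each side on which it ends, a run $i\ge n/2$ is followed by $22$ and a run of length at least $\min\{i,n\}-O(1)$.

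If $i',i,j,j'$ are consecutive runs with $i,j\ge n-o(n)$, the second letter of the middle block has height
\begin{equation}\label{second}
3+u_j\big(1-(c+o(1))u_{j'}\big)-u_{i+2}\big(1-(c+o(1))u_{i'}\big),
\end{equation}
where $c>0$ is absolute. For $i,j\ge n-O(1)$, the larger of the two heights in the block is therefore $3+E(i,j)+O(\eps^2)$, where
$$E(i,j)=\max\{u_j-u_{i+2},\ u_i-u_{j+2}\}.$$

Let $k=n$ if $n$ is odd and $k=n-2$ if $n$ is even. We consider the pairs $(n,l)$ with
\begin{equation}\label{range}
n/\log^2n\le l-n\le n/\sqrt{\log n}.
\end{equation}
To such a pair we attach
$$\eps=\eps_{n,l}=E(k,l),\qquad I_{n,l}=(3+\eps-\eps^2/n,\ 3+\eps+\eps^2/n).$$
Thus $\eps=u_n-u_{l+2}$ for odd $n$ and $\eps=u_l-u_n$ for even $n$. A block $22$ is \emph{critical} if the runs next to it are $k$ and $l$, in either order.

For $a<b$ we have $|u_a-u_b|=c_*\varphi^{-2a}(1-(-\varphi^{-2})^{b-a})+O(\varphi^{-4a})$. The factor in parentheses lies in $[0.85,1.39]$, and $\varphi^{-2(l-n)}=\eps^{o(1)}$. It follows that distinct numbers $\eps_{n,l}$ differ by at least $\eps^{1+o(1)}$, so the intervals $I_{n,l}$ are disjoint. It also follows, for $i,j\ge n-o(n)$, that
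\begin{equation}\label{unique}
|u_j-u_{i+2}-\eps|\le2\eps^{5/4}\quad\Longrightarrow\quad\{i,j\}=\{k,l\}.
\end{equation}

\begin{definition}
The pair $(n,l)$ is \emph{regular} if, in every sequence of $\Sigma(3+2\eps)$, heights within $\eps^{5/4}$ of $3+\eps$ occur only in critical blocks.
\end{definition}

The intervals $I_r$ of Theorem \ref{teo1} are the $I_{n,l}$ with $(n,l)$ regular and $n$ larger than an absolute constant.

\section{Farey triangles and polygonal lines}\label{s3}

\subsection{Heights at vertices}
Call the points of $\mathbb Q\cup\{\infty\}$ \emph{vertices}. For a vertex $z$ choose $h_z\in PSL_2(\mathbb Z)$ with $h_z(z)=\infty$, and put $H_z(x,y)=h_z(y)-h_z(x)$. If two vertices $z,w$ have determinant $q$ in absolute value, then
\begin{equation}\label{chart}
H_z(w,y)\,H_w(z,y)=-1/q^2.
\end{equation}
To a sequence $\omega$ we attach $x=-[0;\omega_{-1},\dots]$ and $y=[\omega_0;\omega_1,\dots]$. The heights of $\omega$ are the numbers $|H_z(x,y)|$ at the vertices given by convergents, and all other vertices have $|H_z(x,y)|\le2$. We identify positions with the corresponding vertices.

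Replace each triangle of the Farey tessellation by a unit equilateral triangle. The result is a CAT(0) space \cite{BH}, in which the directions at a vertex form a line. There is a unique geodesic $[z,y]$ through the triangles crossed by the hyperbolic geodesic from $z$ to $y$. Its direction at $z$ is a non-decreasing function of $h_z(y)$, and it increases by $\pi$ when $h_z(y)$ increases by $3$.

A polygonal path is a geodesic exactly when its signed angle at each vertex is at least $\pi$ in absolute value. The sign of this angle is the \emph{sign} of the vertex. The vertex is \emph{straight} if the angle is $\pm\pi$, and is a \emph{bend} otherwise.

The vertices $w$ for which $[z,w]$ contains no other vertex correspond to the primitive vectors $v$ of the triangular lattice. The numbers $h_z(w)$ are the Markov fractions, and their denominators are the Markov numbers $q(v)$; see \cite{C,S}. For a basis $v,v'$, the corresponding vertices have determinant $q(v-v')$, the numbers $q(v),q(v'),q(v+v')$ solve Markov's equation, and $q(v+v')+q(v-v')=3q(v)q(v')$.

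Given $q=q(v)$, let $\tau>\delta$ be the roots of $X^2-3X+q^{-2}$, and put
$$\mu=\tau/\delta=\tfrac14\big(3q+\sqrt\Delta\big)^2>6.85,\qquad\Delta=9q^2-4,\qquad f(Y)=3-\frac1{q^2Y}.$$
By McShane and Rivin \cite{MR}, the formula $\|jv\|=j\log\mu$, $j\ge1$, extends to a norm on the plane, and $\|v+v'\|<\|v\|+\|v'\|$ for every basis.

A geodesic that continues straight after an edge $z_0z_1$ runs along a \emph{row} $z_0,z_1,z_2,\dots$, where $H_{z_i}(z_{i-1},z_{i+1})=\pm3$ according to the sign of $z_i$. All edges of a row have the same $q$. If the signs are constant, the determinant of $z_0$ and $z_j$ is comparable with $\mu^{j/2}$.

The geodesic $[z_0,y]$ passes through $z_1$ with positive sign exactly when $h_{z_1}(y)$ lies to the right of, or in, the interval of points whose geodesic from $z_1$ passes through $z_2$. Iterating \eqref{chart} along the row shows that $[z,y]$ passes through $w$ exactly when $|H_w(z,y)|\ge\tau$. Equivalently, $h_z(y)$ lies in
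$$J(v)=[h_z(w)-\delta,\ h_z(w)+\delta].$$
The endpoints of $J(v)$ are the ends of the two rows of constant sign. The intervals $J(v)$ are disjoint and ordered as the directions of the vectors $v$. By McShane's identity \cite{McS} their union has full measure.

If $|H_z(x,y)|>3$, the two geodesics from $z$ to $x$ and $y$ form a geodesic line. Moreover,
\begin{equation}\label{off}
\text{every geodesic line from $x$ to $y$ contains all vertices of height $>3$.}
\end{equation}
Indeed, two such lines cross the same edges, so if they differ they bound a flat strip. A line bounding a flat strip is straight with constant sign, and so has heights at most $3$.

\subsection{Computations along a row}
Let $z_0,\dots,z_j$ be consecutive vertices of a positive row. Put $X=H_{z_0}(x,z_1)$ and $Y=H_{z_j}(z_{j-1},y)$, extending the row when $j=0$. By \eqref{chart},
\begin{equation}\label{row}
H_{z_i}(x,y)=f^i(X)+f^{j-i}(Y)-3\qquad(0\le i\le j).
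\end{equation}
We have $\frac{f(Y)-\tau}{f(Y)-\delta}=\mu^{-1}\frac{Y-\tau}{Y-\delta}$. Hence $(f^j)'\asymp\mu^{-j}$ near $[\tau,4]$, and $f'\le1/\mu$ on $[\tau,\infty)$. The numbers $V_j=f^j(3+\delta)-\tau$ satisfy $V_{j+1}\le V_j/\mu$ and
$$V_j=c_0\mu^{-j}\big(1+O(\mu^{-j-1})\big)\asymp\mu^{-j-1},\qquad c_0=\frac{2\sqrt\Delta}{3q^2\mu^{1/2}}.$$

Suppose next that $zz'$ is an edge with $X'=H_z(x,z')>0$ and $Y'=-H_{z'}(z,y)\ge\tau$. This is the situation at a change of sign. The heights at $z$ and $z'$ are $X'+1/(q^2Y')$ and $Y'+1/(q^2X')$. So $M=\max\{X',Y'\}$ satisfies $M+1/(q^2M)\le3+2\eps$, which gives
\begin{equation}\label{infl}
\max\{X',Y'\}\le\tau+3\eps.
\end{equation}

\begin{lemma}\label{struct}
Fix $C\ge1$ and suppose $|H_z(x,y)|\ge3-C\eps$. Suppose $h_z(y)$ is interior to $J(v)$. Let $z_1,\dots,z_j$ be the longest initial sequence of vertices of $[z,y]$ after $z$ which have the same sign and are straight, except possibly the last. Then
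$$V_j=O(\eps),\qquad|H_{z_j}(x,y)|\ge3-C\eps,$$
and $h_z(y)$ is at distance $V_j+O(\eps^{3/2})$ from an endpoint of $J(v)$.
\end{lemma}

\begin{proof}
We may assume $H_z(x,y)>0$. Let $z_0=z$ and let $z_{j+1}$ be the next vertex of the row. Put $X_i=|H_{z_i}(x,z_{i+1})|$ and $Y=|H_{z_j}(z_{j-1},y)|$. If $z_1$ is positive, then $X_0\ge3-C\eps$ and $X_j=f^j(X_0)$. If $z_1$ is negative, then $X_1>3$ and $X_j=f^{j-1}(X_1)$. In both cases
$$X_j\ge\tau+c'\mu^{-j-1}-1.1\,C\eps/\mu$$
with $c'>0$ absolute.

Either $z_j$ is a bend, and $Y>3+\delta$, or the sign changes at $z_{j+1}$, and $Y\ge3+\delta-3\eps/\mu$ by \eqref{infl}. The height at $z_j$ is $X_j+Y-3$. It is therefore at least $3-(3+1.1C)\eps/\mu\ge3-C\eps$. Since it is at most $3+2\eps$, we also get $\mu^{-j-1}=O(\eps)$ and $Y=3+\delta+O(\eps)$.

Finally, the distance to the endpoint is $f^j(Y)-\tau=V_j+O(\mu^{-j}\eps)$, and $\mu^{-j}=O(\eps^{1/2})$ because $j\ge1$.
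\end{proof}

\subsection{A model for the tails}
Let $P$ consist of the points not interior to any $J(v)$, together with the points of each $J(v)$ at distance $V_j$, $j\ge1$, from an endpoint. This closed set has measure zero. Label the middle gap of $P$ in $J(v)$ by $v$, and the two gaps between the distances $V_{j-1}$ and $V_j$ by $jv$. A gap with label $jv$ has length comparable with $e^{-\|jv\|}$, and equal to $6e^{-\|jv\|}(1+O(1/\mu))$.

Let $P_\eps\subset P$ be obtained by keeping only the interior points with $V_j=O(\eps)$, with the constant of Lemma \ref{struct}. At a vertex as in that lemma, $h_z(y)$ and $h_z(x)\pm3$ lie within $O(\eps^{3/2})$ of $P_\eps$.

\begin{lemma}\label{fan}
Let $\xi$ be an endpoint of $J(\kappa)$, and let $q,\mu,\Delta$ refer to $\kappa$. Choose a basis $\kappa,\alpha$ in a common sector of angle $\pi/3$, with $\|\alpha\|=O(\|\kappa\|)$, such that $J(\alpha+j\kappa)\to\xi$. Then the endpoints of $J(\alpha+j\kappa)$ are at distances $c_1\mu^{-j}$ and $c_1\mu^{1-j}$ from $\xi$, up to $\mu^{-2j+O(1)}$. The numbers $c_0,c_1$ belong to $\mathbb Q(\sqrt\Delta)$, have logarithmic Weil height $O(\|\kappa\|)$, and have field norm $\pm4\Delta/(9q^4)$.

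For any size of $\alpha$ and all $j\ge1$, the distance from $J(\alpha+j\kappa)$ to $\xi$ is at most a constant times its length.
\end{lemma}

\begin{proof}
The recurrence gives $q_j=q(\alpha+j\kappa)=A\mu^{j/2}+A'\mu^{-j/2}$, with $A,A'$ conjugate. Markov's equation gives $AA'=q^2/\Delta$. The centre of $J(\alpha+j\kappa)$ is at distance
$$\frac{q_{j-1}}{q\,q_j}-\frac1{q\mu^{1/2}}=\frac q{\sqrt\Delta\,A\mu^{j/2}q_j}$$
from $\xi$, and its radius is $\frac1{3q_j^2}(1+O(q_j^{-2}))$. This gives the first assertions, with $c_1=2/(3A^2\mu^{1/2}\sqrt\Delta)$. For the last one, note that $q_j\ge q_{j-1}$ implies $A\mu^{j/2}\ge q_j/2$.
\end{proof}

Put $\Lambda=R/\log^{10}R$. Call a primitive vector $\kappa$ \emph{short} if $\|\kappa\|\le\Lambda$.

\begin{lemma}\label{dich}
An interval $K$ of length $O(\eps)$ that meets $P_\eps$ is of one of the following types.
\begin{itemize}
\item[(A)] $K$ lies within $\eps e^\Lambda$ of an endpoint $\xi$ of $J(\kappa)$, with $\kappa$ short. Then, up to $\eps^{2-o(1)}$, each point of $K\cap P_\eps$ equals $\xi$, $\xi\pm c_0\mu^{-j}$ or $\xi\pm c_1\mu^{-j}$.
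\item[(B)] $K$ lies in the convex hull of $J(\alpha)\cup J(\beta)$, for a basis with $\Lambda<\|\alpha\|,\|\beta\|\le2R$. Then the gaps meeting $K$ have labels $i\alpha+j\beta$ with $i,j\ge0$, and $O(1+T^2/\Lambda^2)$ such labels have norm at most $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The description in (A) follows from Lemma \ref{fan}, because the interior points of $P$ in an interval $J(v)$ are within $O(|J(v)|^2)$ of its endpoints.

If (A) fails, then $K$ lies between the intervals of two consecutive short vectors $\kappa,\kappa'$, which form a basis. Consider the intervals $J(\kappa'+j\kappa)$ and $J(\kappa+j\kappa')$, $j\ge1$. Their vectors are not short, and consecutive ones form bases. By Lemma \ref{fan}, those which are at least as far as $K$ from the endpoint they approach are much longer than $K$. So $K$ lies in the convex hull of two consecutive ones, whose norms are at most $R+O(\Lambda)$. The count holds because $\|i\alpha+j\beta\|$ is at least a constant times $(i+j)\Lambda$.
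\end{proof}

\section{Most pairs are regular}\label{s4}

\begin{lemma}\label{reson}
For any fixed $a\in\mathbb R$, there are $O(N^{7/4})$ lattice vectors $v$ with $\|v\|\asymp N$ and $\operatorname{dist}(\|v\|,a+\gamma\mathbb Z)\le\eta:=\exp(-N^{3/4}/3)$.
\end{lemma}

\begin{proof}
Cover the vectors of norm $\asymp N$ by $O(N)$ segments, parallel to edges of the lattice and uniformly transverse to the radial direction. On each segment the norm is convex and has bounded slope. We show that each segment contains $O(N^{3/4})$ of the vectors in question.

There are $O(N^{3/4})$ steps longer than $N^{1/4}$ between consecutive such vectors. Along any other step, the slope of the norm is within $2\eta$ of $\gamma$ times a fraction with denominator at most $N^{1/4}$. There are $O(N^{1/2})$ such fractions.

If two steps give the same fraction, then by convexity the norm is affine up to $O(N\eta)$ between them. Every basis $\alpha,\beta$ of norm $O(N)$ in the sector they span then satisfies $\|\alpha\|+\|\beta\|-\|\alpha+\beta\|=O(N\eta)$. This quantity is the logarithm of an algebraic number different from $1$, of degree at most $8$. By Liouville's inequality it is at least $e^{-O(\|\alpha\|+\|\beta\|)}$. So the sector contains no basis of norm less than a small multiple of $N^{3/4}$. Since Farey fractions of order $T$ are at most $1/T$ apart, its angle is $O(N^{-3/4})$. Hence each fraction accounts for $O(N^{1/4})$ steps.
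\end{proof}

\begin{proposition}\label{regular}
There are $O(N^2/\log^7N)$ pairs $(n,l)$ with $N\le n\le2N$ which are not regular.
\end{proposition}

\begin{proof}
Let $(n,l)$ be such a pair. There is a vertex outside the critical blocks whose height is within $\eps^{5/4}$ of $3+\eps$. By Lemma \ref{struct}, we obtain an interval $K$ with endpoints in $P_\eps$ and $\big||K|-\eps\big|\le2\eps^{5/4}$. By \eqref{range},
\begin{equation}\label{tie}
|K|=c_*\varphi^{-2n}\big(1+O(e^{-T})\big),\qquad T\asymp N/\log^2N.
\end{equation}
A value of $|K|$, known up to $\eps^{3/2-o(1)}$, accounts for at most one pair. So it suffices to count these values, according to the type of $K$.

\textbf{i)} \emph{Type (A) with $q=1$.} Both tails are within $\eps^{1-o(1)}$ of $\pm\varphi^{-2}$ modulo $1$. So the vertex lies in a block $22$ between runs of length at least $n-o(n)$. By \eqref{second} and \eqref{unique} the block is critical, a contradiction.

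\textbf{ii)} \emph{Type (A) with $q\ge2$.} We can write $|K|=g\mu^{-j}+O(\eps^{3/2})$, where
$$g=b+b'\mu^{-i},\qquad b\in\{\pm c_0,\pm c_1\},\quad b'\in\{0,\pm c_0,\pm c_1\},$$
and $0\le i=O(N/\|\kappa\|)$. The number of choices of $(\kappa,g)$ is $O(\sum_\kappa N/\|\kappa\|)=O(N\Lambda)$. Put $T'=N/\log^3N$, so that $\Lambda=o(T')$ and $T'=o(T)$.

Suppose first that $\mathbb Q(\sqrt\Delta)\ne\mathbb Q(\sqrt5)$. Two exponents $j\ne j'$ for the same $(\kappa,g)$ give $\mu^{j'-j}\varphi^{2(n-n')}=1+O(e^{-T})$, and the left side is not $1$. By Liouville's inequality, $|j-j'|\,\|\kappa\|>T'$. So each $(\kappa,g)$ has $O(\log^3N)$ exponents, and the total is $O(N^2/\log^7N)$.

Suppose now that the two fields agree. Then $\mu$ is a power of $\varphi$, so by \eqref{tie} the number $g/c_*$ is a power of $\varphi$ up to a factor $1+O(e^{-T})$. If $b'=0$ or $i\|\kappa\|\le T'$, Liouville's inequality makes this exact. Then $|K|=c_*\varphi^{-2n}+O(\eps^{3/2})$, which is at distance $\eps^{1+o(1)}$ from $\eps$, a contradiction. Otherwise $b/c_*$ is a power of $\varphi$ up to a factor $1+O(e^{-T'/2})$, hence exactly. This is also impossible, because $c_*$ has field norm $\pm20/9$, whereas $4\Delta/(9q^4)\le8/9$.

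\textbf{iii)} \emph{Type (B).} The length $|K|$ is the sum of the lengths of the gaps of $P$ in $K$. Those whose labels have norm above $3R/2$ contribute $\eps^{3/2-o(1)}$. There are $N^{o(1)}$ others in the hull of $J(\alpha)\cup J(\beta)$. So each basis $\alpha,\beta$ gives $N^{o(1)}$ values, and it suffices to show that $N^{7/4+o(1)}$ bases occur.

Let $v$ be the label of the longest gap in $K$, so $\|v\|\asymp N$. No other gap in $K$ has this label, since two gaps with equal labels enclose a longer one.

If all other labels in $K$ have norm above $\|v\|+N^{3/4}$, then $|K|=6e^{-\|v\|}(1+O(\exp(-N^{3/4}/2)))$. By \eqref{tie} and Lemma \ref{reson}, there are $O(N^{7/4})$ such $v$. Each arises from $N^{o(1)}$ bases, because $|\det(\alpha,v)|,|\det(\beta,v)|\le N^{o(1)}$ and the primitive vector along $v$ is not short.

Otherwise there is a label $v'\ne v$ with $\big|\|v'\|-\|v\|\big|\le N^{3/4}$. The angle between $\alpha$ and $\beta$ is $O(\Lambda^{-2})$, so $\|v-v'\|=O(N^{3/4})$. The primitive vector $\kappa$ along $v-v'$ satisfies $|\det(\kappa,\alpha)|\le N^{o(1)}$. This leaves
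$$\sum_{\|\kappa\|=O(N^{3/4})}N^{1+o(1)}/\|\kappa\|=N^{7/4+o(1)}$$
choices for $\alpha$, and then $N^{o(1)}$ choices for $\beta$.
\end{proof}

\section{Components that connect with $\overline1$}\label{s5}

In this section $(n,l)$ is regular and $t\in I_{n,l}\setminus\cM$. By regularity,
\begin{equation}\label{slack}
\text{in $\Sigma(t)$, all heights outside critical blocks are less than $3+\eps-\eps^{5/4}$.}
\end{equation}

\begin{proposition}\label{fundamental}
The subshift $\Sigma(t)$ has exactly one transitive component $\mathcal C_t$ which is not a periodic orbit, and $\overline1\in\mathcal C_t$.
\end{proposition}

\subsection{The endpoints of a gap}
Fix a past $(\omega_i)_{i<0}$. A future $(\omega_i)_{i\ge0}$ is \emph{admissible} if the whole sequence lies in $\Sigma(t)$. We order futures by the values of their continued fractions.

\begin{lemma}\label{greedy}
If a past has two admissible futures, it has an admissible future which is eventually periodic and contains only finitely many critical blocks.
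\end{lemma}

\begin{proof}
Take two admissible futures with no admissible future between them. Let $p$ be the first position at which they differ. Each is extremal among the admissible futures with the same letters up to $p$. Since $\Sigma(t)$ is of finite type, both are eventually periodic.

For a future lying between the two, each height before $p$ lies between the two corresponding heights. So such a future must have a height larger than $t$ at some position $\ge p$.

In either of our futures, give a run that starts after $p$ the direction $\up$ or $\dn$, according as increasing or decreasing the continued fraction that starts at this run moves the future towards the other one. The direction is kept after an even run and $22$, and is reversed after an odd run and $22$.

For a run $i\ge n-10$, consider the $j$ with $E(i,j)\le\eps$ and $\{i,j\}\ne\{k,l\}$. Let $i^\up$ and $i^\dn$ be those for which $u_j$ is largest and smallest. The constraints read $u_j\le\eps+u_{i+2}$ and $u_{j+2}\ge u_i-\eps$. As $u_{j+1}/u_j\to-\varphi^{-2}$, they exclude odd runs $i<n$, and they give:
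$$\begin{array}{ll}
i^\up=i+2&\text{for even }i\le n-3,\\
i^\dn=i-2&\text{for even }i\le n,\\
i^\dn\in\{n-2,n-1,n\}\text{ is even}&\text{for }i\ge n+1,\\
(n-1)^\up=n+2&\text{if $n$ is odd},\\
(n-2)^\up=l+2&\text{if $n$ is even and $l$ is odd},\\
(n-2)^\up=l-2,\quad(l-2)^\up=n+1&\text{if $n$ and $l$ are even}.
\end{array}$$

Suppose a run $i\ge n-10$ ends at position $p-1$ or later, and no critical block lies between $p$ and this run. Let $j$ be the next run. If its direction is $\up$, we claim that $u_j\ge u_{i^\up}$, and similarly for $\dn$.

Otherwise, replace everything from $j$ on by the run $i^\up$, repeated forever with blocks $22$ in between. The new future lies between our two futures. Its heights from $p$ up to the run $i$ have changed by $O(\eps^2)$, so they are below $t$ by \eqref{slack}. The later heights are below $t$ by \eqref{unique} and because $E(i^\up,i^\up)<0.9\eps$. This contradiction proves the claim.

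So $j$ equals $i^\up$ or $i^\dn$, according to its direction, with four possible exceptions in which the block is critical. Writing the run $i$ together with the direction of the next run, these are $(n,\dn)$ and $(l,\up)$ for odd $n$, and $(n-2,\up)$ and $(l,\dn)$ for even $n$. We draw two conclusions.

\textbf{a)} Start from $(i,\dn)$, where $i\ne n$ if $n$ is odd and $i\ne l$ if $n$ is even. The following runs are even and decrease until they drop below $n-10$. No critical block occurs.

\textbf{b)} Start from $(i,\up)$ with $i\le n-8$ even. The runs increase by $2$ at each step. For odd $n$ we reach $n-1$ and then $(n+2,\dn)$. For even $n$ we reach $n-4,n-2$. The run $l$ cannot come next, because by \eqref{second} there would be a height
$$3+\eps+(c+o(1))u_nu_{n-4}>3+\eps+\eps^2/n.$$
So we reach $(l+2,\dn)$, or else $(l-2,\up)$ and then $(n+1,\dn)$. In every case we end in a), with no critical block.

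A run $i\ge n-10$ that follows a run shorter than $n-10$ is even and at most $n-9$. So once a future has a run shorter than $n-10$ which reaches position $p$ or lies beyond it, a) and b) exclude all later critical blocks.

It remains to start the induction. One of the two futures has the letter $1$ at $p$, in a run $j_2$. In the other, this run stops at length $j_1<j_2$. If $j_2=\infty$ there is nothing to prove, and if $j_2<n-10$ the previous paragraph applies.

In the remaining case $j_1\ge n-O(1)$. The lengths $j_1,j_2$ have the same parity, since otherwise the future that continues with $\overline1$ would be admissible and lie between the two. Hence we start from $(j_2,\dn)$ in one future and from $(j_1,\up)$ in the other. If $j_2$ is odd, then $j_2\ge n+2$. So a) applies, unless $n$ is even and $j_2=l$. In that case $j_1=l-2$, since otherwise the run $l-2$ followed by $22\overline1$ would be admissible and lie between the two. We then use $(l-2,\up)$, which leads to $(n+1,\dn)$.
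\end{proof}

\subsection{Leaving a periodic orbit}
The next lemma is \cite[Proposition 3.7]{MV2}. We include a short proof.

\begin{lemma}\label{markov}
Every periodic sequence of Markov value less than $3$ lies in the component of $\overline1$.
\end{lemma}

\begin{proof}
These sequences are the rows of constant sign. Choose finitely many directions around the circle, including the given one and one with $q=1$, so that consecutive intervals $J(v)$ are at distance less than $(t-3)/2$. Take the periodic line which follows each direction in turn for $j$ steps, with positive vertices. The height at a bend is $3$ plus the distance between the two intervals, plus $o(1)$ as $j\to\infty$. The other heights are at most $3$. So for large $j$ this line lies in $\Sigma(t)$ and contains long pieces of both sequences.
\end{proof}

\begin{lemma}\label{exit}
Let $g\in\Sigma(t)$ be periodic, without critical blocks. Suppose some sequence of $\Sigma(t)$ outside the orbit of $g$ agrees with $g$ far to the right. Then some sequence of $\Sigma(t)$ agrees with $g$ far to the left, and with a periodic sequence of Markov value less than $3$ far to the right.
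\end{lemma}

\begin{proof}
We may assume $m(g)>3$. Let $\Gamma$ be the geodesic line of $g$. We replace a final part of $\Gamma$ by a row of constant sign. By \eqref{off}, only the heights on the new line matter, and along the final row they are at most $3$. By \eqref{chart}, the change of height contracts as we move backwards along the line. By \eqref{slack}, changes of size $O(\eps^2)$ are harmless.

\textbf{i)} \emph{All vertices of $\Gamma$ have the same sign.} Continue straight with this sign after any edge. All earlier heights decrease.

\textbf{ii)} \emph{$\Gamma$ has a bend and a change of sign.} Up to symmetry, there is a positive bend $z_0$, followed by straight positive vertices $z_1,\dots,z_j$, $j\ge0$, and then by a negative vertex $z_{j+1}$. In \eqref{row} we have $X>3+\delta$. Thus $V_j\le f^j(X)-\tau\le3\eps$ by \eqref{infl}.

Continue straight from $z_{j+1}$ with negative sign. By \eqref{infl}, this changes $Y$ by $O(\eps/\mu)$, to the value $3+\delta$. So the height at $z_0$ changes by $O(\mu^{-j-1}\eps)=O(\eps^2)$. The new heights at $z_1,\dots,z_{j-1}$ are less than $3$. The new height at $z_j$ is at most the one at $z_0$, because $f^j(X)-f^j(3+\delta)\le X-3-\delta$.

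\textbf{iii)} \emph{$\Gamma$ has no bend.} Then $\Gamma$ is a row with varying signs. Call a maximal sequence of $j+1$ vertices of equal sign a \emph{string of length $j$}. By \eqref{row} and \eqref{infl}, every string has $V_j=O(\eps)$. The end of a string of length $j$ next to a string of length $j'\le\infty$ has height
\begin{equation}\label{weave}
3+V_j-V_{j'}/\mu+O(\eps^2),\qquad V_\infty=0.
\end{equation}
The interior vertices of a string have height less than $3$.

Suppose the strings do not all have the same length. By \eqref{weave}, the shortest has $V_j\le1.2\eps$, so a longer one has $V_j\le\eps/5$. Make the string after this longer one infinite. The height at its end is then at most $3+\eps/4$, and the earlier heights change by $O(\eps^2)$.

Suppose finally that all strings have length $j$. Reverse the sequence given in the hypothesis. Its line starts with infinitely many strings of length $j$, with the same $q$. Then comes a first string, of length $j'$, for which $j'\ne j$ or which ends in a bend. We claim that
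\begin{equation}\label{cheap}
V_j-V_{j+1}/\mu\le\eps+O(\eps^2).
\end{equation}
If $j'>j$, this follows from \eqref{weave} at the end of the preceding string. If $j'<j$, the first vertex of the new string has height at least $3+V_{j'}-V_j/\mu-O(\eps^2)\ge3+V_j-O(\eps^2)$. If $j'=j$, the bend has height at least $3+V_j-O(\eps^2)$, by \eqref{row}. This proves \eqref{cheap}.

By \eqref{weave} and \eqref{cheap}, the row with strings of lengths $\dots,j,j,j+1,\infty$ has Markov value at most $3+\eps+O(\eps^2)$. By regularity it lies in $\Sigma(t)$, provided none of its heights above $3+\eps/2$ is in a critical block.

At a vertex with such a height, $h_z(x)\pm3$ and $h_z(y)$ lie in the same interval $J(v)$. Their distances to one of its endpoints are $V_i$ and $V_{i'}/\mu$, up to $O(\eps^2)$, where $i'\in\{i,i\pm1,\infty\}$. In a critical block, these two points are instead at distances $\asymp\eps$ and $\asymp|u_l|$ from an endpoint $\xi$ of an interval with $q=1$, and $\eps^2\ll|u_l|\ll\eps$. The two descriptions are incompatible if $q(v)=1$. They are also incompatible if $q(v)>1$, because by Lemma \ref{fan} the length of $J(v)$ is then at most a constant times its distance to $\xi$.
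\end{proof}

\subsection{Proof of Proposition \ref{fundamental}}
Since $D(t)>0$, some component is not a periodic orbit. Let $\mathcal C$ be any such component. It contains a past which is not eventually periodic and has two admissible futures. By Lemmas \ref{greedy}, \ref{exit} and \ref{markov}, the graph of $\Sigma(t)$ has a path from $\mathcal C$ to $\overline1$. The same holds for the transpose of $\mathcal C$, so there is also a path from $\overline1$ to $\mathcal C$. Hence $\overline1\in\mathcal C$.\qed

\section{Proof of the main theorems}\label{s6}

\subsection{The frequency of long runs}
Call a run \emph{long} if its length is at least $n+1$, and call a block $22$ between two long runs a \emph{site}. By \eqref{egmr}, $D=D(3+\eps)$ satisfies
\begin{equation}\label{eDR}
D\sim\frac{\log R}R,\qquad e^{-DR}\sim\gamma D,\qquad D\Lambda=o(1).
\end{equation}

\begin{lemma}\label{freq}
Let $t\in I_{n,l}\setminus\cM$, and let $\nu$ be an ergodic measure on $\Sigma(t)$ with $h(\nu)/\chi(\nu)=D(t)$. Then sites have frequency $(1+o(1))\chi(\nu)/R$.
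\end{lemma}

\begin{proof}
Write $D=D(t)$. A \emph{mark} is a vertex of height at least $3-C\eps$, together with the sign of $H_z(x,y)$. We choose the absolute constant $C\ge1$ so that the letters of a block $22$ after a long run are marks.

Since $h(\nu)>0$, almost every $y$ has Lagrange value larger than $3$. So marks exist, and Lemma \ref{struct} applies at each of them. Given $x$ and a mark $z$, the point $h_z(y)$ and its approximation in $P_\eps$ lie in a known interval $K$ of length $O(\eps)$.

We define a step $s$ from a mark to a later one. If $K$ is of type (A) with $q=1$ and the next run $j$ is long, go to the first $2$ after this run. This is a \emph{long step}, of cost $|s|=\gamma j$. Otherwise go to the vertex $z_j$ of Lemma \ref{struct}. This step is specified by the vector $jv$ and a sign, and has cost $|s|=\|jv\|\ge R/2-O(1)$. In both cases the cost is, up to $O(1)$, twice the logarithm of the continuant of the word crossed.

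We estimate $\sum_se^{-D|s|}$ over the possible steps from a given mark.

In type (B), Lemma \ref{dich} and \eqref{eDR} bound the sum by $R^{-1/2+o(1)}$.

In type (A), the vectors are of three kinds. There are the multiples of $\kappa$, with one sign, and the vectors $\alpha+j\kappa$, with two signs. All of these have norm at least $R-O(\Lambda)$. The others have the form $iv_0+j\kappa$ with $i\ge2$ and $j\ge0$, for one vector $v_0=\alpha+j_0\kappa$ of norm $R-O(\Lambda)$. They have norm at least $(1-o(1))(iR+j\|\kappa\|)$, and contribute $o(1)$. By \eqref{eDR}, the sum is at most
$$(3+o(1))\frac{e^{-DR}}{D\|\kappa\|}+o(1)=\frac{3\gamma}{\|\kappa\|}+o(1).$$
If $q\ge2$, then $\|\kappa\|\ge2\log(3+2\sqrt2)>3.6\gamma$, and the sum is at most $5/6+o(1)$.

If $q=1$, the long steps contribute at most $\sum_{j>n}e^{-D\gamma j}=1+o(1)$. For any other step, $h_z(y)$ is at distance at least a constant times $\eps$ from $\xi$. This leaves $O(\Lambda)$ vectors of the first two kinds, so these steps contribute $o(1)$.

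Now let $b_1(s)$ be $0$ for long steps and $\log1.1$ for the others, and let $b_2(s)=\frac D2\max\{|s|-R,0\}$. The same estimates show that $\sum_se^{-D|s|+b_i(s)}\le Z_i$ at every mark, with $Z_1=1+o(1)$ and $Z_2=O(1)$.

Condition on a first mark and on the past before it. The products $\prod_{a\le M}Z_i^{-1}e^{-D|s_a|+b_i(s_a)}$ have total mass at most $1$ on sequences of $M$ steps. By the Borel--Cantelli lemma, almost surely and for large $M$, the product for the actual steps is at most $M^2$ times their conditional probability.

The steps determine the word crossed. If this word has $N$ letters, its conditional probability is $e^{-h(\nu)N+o_N(N)}$, and $\chi(\nu)N=\sum_a|s_a|+O(M)+o_N(N)$. Here $o_N$ refers to $N\to\infty$ with $t$ fixed. Since $h(\nu)=D\chi(\nu)$, we obtain
$$\sum_{a\le M}b_i(s_a)\le M\log Z_i+O(DM)+o_N(N).$$
For $i=2$ this gives $\chi(\nu)N\le(R+O(1/D))M=(1+o(1))RM$. For $i=1$ it then shows that all but $o(M)$ steps are long.

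Thus long runs have frequency at least $(1-o(1))\chi(\nu)/R$. Each contributes at least $R-O(1)$ to $\chi(\nu)N$. So this frequency is asymptotically exact, and runs with length between $n-O(1)$ and $n$ have frequency $o(\chi(\nu)/R)$. Hence almost all long runs are followed by a site.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}(a)}
Let $(n,l)$ be regular. Choose $t,t'\in I_{n,l}\setminus\cM$ with
$$t<3+\eps-\eps^2/(2n),\qquad t'>3+\eps+\eps^2/(2n).$$
Put $D=D(t)$, and let $\nu$ be as in Lemma \ref{freq}. Let $\mathcal B$ be the set of words
$$B=1^{l_1}22\,1^k22\,1^{l_2}22,$$
where $l_1,l_2$ satisfy \eqref{range} and $\max\{E(k,l_1),E(k,l_2)\}=\eps$. Put $|B|=\gamma(l_1+k+l_2)$ and $w_{n,l}=\sum_{B\in\mathcal B}e^{-D|B|}$. By \eqref{eDR} and \eqref{range},
\begin{equation}\label{weights}
w_{n,l}=O(D^2),\qquad\sum_lw_{n,l}=(1+o(1))\gamma D.
\end{equation}
The sum is over all $l$ in \eqref{range}, with $w_{n,l}$ defined in the same way for irregular pairs. The variation of $D$ with $l$ is $O(\log n/n^2)$, which does not affect these estimates.

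Insert words of $\mathcal B$ after some sites of a sequence of $\Sigma(t)$. The result lies in $\Sigma(t')$, for the following reasons. By \eqref{second}, the largest height next to an inserted run $k$ is $3+\eps+o(\eps^2/n)$. The heights at the two ends of an inserted word are at most $3+\eps/2$. The old heights change by $O(\eps^2)$, which is harmless outside critical blocks by \eqref{slack}. In an old critical block they change by $O(\eps|u_l|+\eps^3)=o(\eps^2/n)$, because no site is adjacent to a run $k$.

The insertions can be recognized in the new sequence. Indeed, old runs $k$ keep their neighbours, and the three consecutive runs $l_1,k,l_2$ force a height larger than $t$, so they do not occur in $\Sigma(t)$.

Write $w=w_{n,l}$. Independently at each site of a $\nu$-typical sequence, insert $B$ with probability $p_B=e^{-D|B|}/(1+w)$, and nothing with probability $1/(1+w)$. This choice has entropy $D\sum p_B|B|+\log(1+w)$. Let $F$ be the frequency of sites. Per letter of the original sequence, the new process has entropy and exponent
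$$h'=h(\nu)+F\Big(D\sum p_B|B|+\log(1+w)\Big),\qquad\chi'=\chi(\nu)+F\sum p_B\big(|B|+O(1)\big).$$
Thus $h'-D\chi'=(1+o(1))Fw$ and $\chi'=(1+o(1))\chi(\nu)$. By Abramov's formula, Bowen's formula and Lemma \ref{freq},
$$D(t')-D(t)\ge h'/\chi'-D=(1+o(1))\,w_{n,l}/R.$$

Let $N$ be the least integer such that $I_{n,l}\subset(3,3+\rho)$ for all pairs with $n\ge N$. Then $|\log\rho|=\gamma N+O(1)$. By \eqref{weights}, the sum of $w_{n,l}/R$ over all pairs with $n\ge N$ is asymptotic to
$$\sum_{n\ge N}\frac{\log n}{\gamma n^2}\sim\frac{\log N}{\gamma N}\sim D(3+\rho).$$
By Proposition \ref{regular} and \eqref{weights}, summed over dyadic ranges, the irregular pairs contribute $O(1/(N\log^5N))$. Since $d=2D$, this proves the lower bound in (a). The upper bound holds because the intervals are disjoint.\qed

\subsection{Proof of Theorem \ref{teo1}(b) and (c)}
Given Proposition \ref{fundamental}, the argument follows \cite{MV1,EJM}. Let $s\in\cL'\cap I_r$. Take $t\in I_r\setminus\cM$ with $t<s$, and let $\eta>0$.

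The component $\mathcal C_t$ contains $\overline1$, and its tails have dimension $D(t)$. So there is a finite set $\mathcal A$ of words of equal length, beginning and ending with long blocks of ones, with two properties. All concatenations of these words and of ones lie in $\Sigma(t)$, and the Gauss--Cantor set $K(\mathcal A)$ has dimension larger than $D(t)-\eta$.

For large $j$, choose $s_j\in(s,s+1/j)\setminus\cM$. Since $s\in\cL'$, infinitely many periodic orbits have Markov value in $(s-1/j,s_j)$. By Proposition \ref{fundamental}, all but finitely many lie in $\mathcal C_{s_j}$. Hence there is a word $W_j$ with $m(\overline1W_j\overline1)\in(s-1/j,s_j]$.

Insert the words $1^jW_j1^j$ into the concatenations of words of $\mathcal A$, at fixed and sufficiently sparse places. The resulting numbers have Lagrange value $s$. Deleting the insertions maps them onto $K(\mathcal A)$, by a map which is H\"older of every exponent less than $1$. Thus $HD(\ell^{-1}(s))\ge D(t)-\eta$. Letting $\eta\to0$ and $t\to s$ gives $HD(\ell^{-1}(s))=D(s)$.

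Next fix $j$ with $s-2/j>t$. Pad $W_j$ with many ones, and continue on both sides with arbitrary words of $\mathcal A$. The Markov value of such a sequence is attained in $W_j$ and lies within $2/j$ of $s$. It belongs to $\cL$, being the limit of the values of periodic truncations.

By Baire's theorem, on some product of cylinders this value is attained at a fixed position. So $\cL\cap(s-2/j,s+2/j)$ contains the sum of M\"obius images of $K(\mathcal A)$ and of the Cantor set of the transposed words. By Moreira's formula \cite{M1,M2}, the dimension of such a sum is the smaller of $1$ and the sum of the two dimensions. It is therefore at least $2D(t)-2\eta$, and $d_{loc}(s)\ge d(s)$. The reverse inequality follows from the continuity of $d$.

For (c), choose $t<s<t'$ in $(I_r\cap(s_1,s_2))\setminus\cM$. As above, $\mathcal C_{t'}$ contains a periodic orbit of Markov value larger than $t$. So $\mathcal C_t$ is a proper subshift of the transitive subshift of finite type $\mathcal C_{t'}$. The measure of maximal dimension of $\mathcal C_{t'}$ is unique and has full support, hence $D(t)<D(t')$.\qed

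\subsection{Proof of Theorem \ref{teo2}}
Let $s\in(\cM\setminus\cL)\cap I_r$, and write $s=\lambda(\omega)=m(\omega)$. Choose $s'\in I_r\setminus\cM$ with $s'>s$ and $[s,s']\cap\cL=\emptyset$.

Suppose both halves of $\omega$ end in $\mathcal C_{s'}$. Then $\omega\in\mathcal C_{s'}$, and the periodic points of $\mathcal C_{s'}$ that approximate $\omega$ have Markov values in $[s-o(1),s']$. Since $\cL$ is closed, it meets $[s,s']$, a contradiction.

By Proposition \ref{fundamental}, one half of $\omega$ is therefore eventually periodic. So $s$ is the sum of a quadratic irrational and a point of $K_s$. It follows that $(\cM\setminus\cL)\cap\cG\cap(3,t)$ is contained in countably many translates of $K_t$. Its dimension is at most $D(t)=d(t)/2$.\qed

\end{document}
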